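\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\NK}{N\!K}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator*{\colim}{colim}

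\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\title[The range of vanishing of Nil-terms]{The range of vanishing of Nil-terms and
negative $K$-theory for regular coherent additive categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the uniformity assumption from the theorem of Bartels and L\"uck on the assembly
map for $\IZ^r$ with coefficients in the limit category of a nested sequence of additive
categories. If nothing is assumed about Laurent extensions, the assembly map is still
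bijective in degrees $\ge r-1$, and we show that this range is optimal. The reason is that
every algebra over a field has the same $K$-groups in degrees $\le -2$ and the same
$\NK$-groups in degrees $\le -1$ as some von Neumann regular algebra. We also obtain a
hereditary ring with $K_{-2}\neq 0$ and a ring of finite global dimension with
$\NK_1\neq 0$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection*{Background}

For a ring $R$ let $\NK_n(R)$ be the kernel of the map $K_n(R[t])\to K_n(R)$ given by
$t\mapsto 0$. Two copies of this group make up the difference between $K_n(R[t,t^{-1}])$
and $K_n(R)\oplus K_{n-1}(R)$. A regular Noetherian ring has neither Nil-terms nor negative
$K$-groups. Waldhausen~\cite{Wa} showed that regular coherence suffices for the vanishing of
$\NK_n$ in positive degrees.

Bartels and L\"uck~\cite{BL} carried these results over to additive categories. To reach
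all degrees, they require all Laurent or polynomial extensions of the category to be regular
coherent, see~\cite[Theorems~7.8 and~12.1]{BL}. Their main theorem deals with a nested
sequence $\cala_*=(\cala_0\supseteq\cala_1\supseteq\cdots)$ of additive categories, an action
of $\IZ^r$ on it by pro-automorphisms, and its limit category $\call(\cala_*)$. We recall
these notions in Section~\ref{sec:nested}. By~\cite[Theorem~14.1]{BL} the assembly map
\begin{equation}\label{assembly}
H_n^{\IZ^r}(E\IZ^r;\bfK_{\call(\cala_*)})\to K_n(\call(\cala_*)\rtimes\IZ^r)
\end{equation}
is bijective for all $n\in\IZ$, if the following conditions hold for every $d\ge 0$.
\begin{itemize}
\item[(R$_d$)] Each $\cala_m[\IZ^d]$ is regular coherent;
\item[(U$_d$)] The projective dimensions of all finitely presented modules over all the
  categories $\cala_m[\IZ^d]$, $m\in\IN$, have a common bound;
\item[(F$_d$)] Each inclusion $\cala_{m+1}[\IZ^d]\to\cala_m[\IZ^d]$ is flat.
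\end{itemize}

\subsection*{Motivation}

This theorem raises two questions. The first is whether uniformity is needed. It is used
in~\cite{BL} to make the limit categories regular coherent. It excludes, for instance, the
constant sequence given by a regular Noetherian ring of infinite global dimension.

The second is whether the conditions for $d=0$ suffice. This stronger statement is singled
out in~\cite[Subsection~14.3]{BL}. Behind it stands the basic question whether regular
coherence of a ring or an additive category by itself forces all Nil-terms and all negative
$K$-groups to vanish.

\subsection*{Main results}

Uniformity is not needed, and each single value of $d$ gives a range of degrees.

\begin{main}[The assembly map without uniformity]\label{the:A}
Let $r\ge 1$ and $d\ge 0$. Let $\IZ^r$ act by pro-automorphisms on a nested sequence $\cala_*$
satisfying \textup{(R$_d$)} and \textup{(F$_d$)}. Then the assembly map~\eqref{assembly} is
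bijective for $n\ge r-1-d$.

In particular it is bijective for all $n\in\IZ$, if \textup{(R$_d$)} and \textup{(F$_d$)} hold
for all $d$.
\end{main}

The second question has a negative answer. A regular coherent ring has $K_{-1}=0$ and
$\NK_n=0$ for $n\ge 0$, see Remark~\ref{rem:single}. Below these degrees there is no
restriction, even for von Neumann regular rings, over which every finitely presented module
is projective.

\begin{main}[Lower $K$-theory of von Neumann regular rings]\label{the:B}
Let $k$ be a field.
\begin{enumerate}[(i)]
\item For every $k$-algebra $A$ there is a von Neumann regular $k$-algebra $R$ with
\[
K_n(R)\cong K_n(A)\ \text{ for } n\le -2,\qquad \NK_n(R)\cong \NK_n(A)\ \text{ for } n\le -1;
\]
\item For every sequence of abelian groups $(Q_n)_{n\le -2}$ there is a von Neumann regular
  $k$-algebra $R$ with $K_n(R)\cong Q_n$ for all $n\le -2$;
\item There is a countable, hereditary, von Neumann regular ring $R$ with $K_n(R)\neq 0$ for
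  all $n\le -2$ and $\NK_n(R)\neq 0$ for all $n\le -1$.
\end{enumerate}
\end{main}

It follows that for $d=0$ the range in Theorem~\ref{the:A} is optimal for every $r$, even if
(U$_0$) holds with the bound zero, see Corollary~\ref{cor:sharp}. The flatness assumption
cannot be dropped from Theorem~\ref{the:A} either, see Example~\ref{exa:flat}. We do not know
whether the bound $r-1-d$ is optimal for $d\ge 1$.

The main step towards Theorem~\ref{the:B} is the following result. It applies in particular
to the bounded derived category of any small $k$-linear abelian category.

\begin{main}[Splitting a bounded $t$-structure]\label{the:C}
Let $\calc$ be a small pretriangulated dg category over a field $k$ with a bounded
$t$-structure. Then there is a von Neumann regular $k$-algebra $R$ such that for all
$n\in\IZ$
\[
K_n(R)\cong K_n(k)\oplus K_n(\calc),\qquad \NK_n(R)\cong\NK_n(\calc).
\]
\end{main}

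\subsection*{Earlier work}

The group $K_{-1}$ vanishes for abelian categories by Schlichting~\cite{Sch}, and for
categories with a bounded $t$-structure by Antieau, Gepner and Heller~\cite{AGH}. For such
categories Burklund and Levy~\cite{BuL} prove invariance under adjoining $r$ polynomial
variables in degrees $\ge r-1$. Neeman~\cite{Ne21} found an abelian category with
$K_{-2}\neq 0$. The closest result to Theorem~\ref{the:B} is due to Efimov~\cite{Ef26}. He
proves d\'evissage in degrees $\ge -1$ and vanishing ranges for Nil-groups, and shows that
these are sharp for abelian categories. The examples of Neeman and Efimov are built from
categories of effaceable functors, and their $K$-theory is formed with respect to non-split
exact sequences. Theorem~\ref{the:C} is what turns such examples into regular coherent rings.

The two constructions in Section~\ref{sec:negative} are not new. One is
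Efimov's~\cite[Proposition~3.13]{Ef25}. The other is Neeman's~\cite{Ne21}, in the form used by
Ramzi, Sosnilo and Winges~\cite[Section~5]{RSW}. The proof of Theorem~\ref{the:C} adjoins
nullhomotopies freely. This is in the spirit of the universal constructions of
Bergman~\cite{Be}, the generalized free products of~\cite{Wa}, and the deformed tensor
algebras of~\cite{Ef26}.

Our results contradict Vanishing Theorem~2 of the preprint~\cite{Vo}. That statement asserts
that the non-connective Nil-spectrum is contractible for a class of rings containing all
regular coherent rings and all rings of finite global dimension. Theorem~\ref{the:B}~(iii)
gives a counterexample, and Corollary~\ref{cor:gldim} gives one already for $\NK_1$. We make no
attempt to locate the discrepancy in the argument of~\cite{Vo}.

\medskip
Theorem~\ref{the:A} is proved in Sections~\ref{sec:BHS} to~\ref{sec:nested}.
Sections~\ref{sec:splitting} and~\ref{sec:negative} are independent of these and contain the
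proofs of Theorems~\ref{the:C} and~\ref{the:B}.

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebraic $K$-theory of exact and dg categories}\label{sec:K}

We write $\bfK$ for Schlichting's non-connective $K$-theory of small exact categories and of
small dg categories, see~\cite{Sch} and~\cite[Section~5.2]{Ke06}. An additive category carries
the split exact structure, unless another one is specified. For a dg category $\calb$ let
$D(\calb)$ be the derived category of contravariant dg modules and $\Perf(\calb)$ the category
of perfect ones. Gradings are homological.

A sequence $\calw\to\calb\to\cald$ of pretriangulated dg categories is \emph{exact}, if on
homotopy categories the first functor is fully faithful, the composite is zero, and
$\calb/\calw\to\cald$ is an equivalence up to direct summands. We use the following facts.

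\begin{enumerate}[(K1)]
\item $\bfK$ commutes with filtered colimits, inverts functors which induce an equivalence up
  to direct summands on $D^b$ or $\Perf$, and sends exact sequences to homotopy fibrations.
  For idempotent complete exact categories it gives Quillen's groups in degrees $\ge 0$.
  See~\cite{Sch,Ke06}.
\item $K_{-1}$ of a small abelian category is zero \cite[Theorem~6]{Sch}.
\item For every family of exact categories and every $n\in\IZ$ the map
  $K_n(\prod_i\cale_i)\to\prod_iK_n(\cale_i)$ is bijective \cite[Theorem~1.2]{KW}.
\end{enumerate}

The next standard criterion will be used three times.

\begin{lemma}\label{lem:localization}
Let $q\colon\calb\to\cald$ be a dg functor which is surjective on objects. Let
$\calw\subseteq\Perf(\calb)$ be a thick subcategory with $q_*\calw=0$, and let $\Loc(\calw)$ be
the localizing subcategory of $D(\calb)$ which it generates. Suppose that for every object $Y$
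of $\calb$ the cone of
\[
\calb(-,Y)\to L_Y:=\cald(q(-),qY)
\]
lies in $\Loc(\calw)$. Then $\calw\to\Perf(\calb)\to\Perf(\cald)$ is exact.
\end{lemma}

\begin{proof}
By the adjunction between induction $q_*$ and restriction $q^*$, the module $L_Y$ is right
orthogonal to $\calw$ and hence to $\Loc(\calw)$. Therefore the graded morphisms from
$\calb(-,X)$ to $\calb(-,Y)$ in $D(\calb)/\Loc(\calw)$ are given by
$H_*(L_Y(X))=H_*(\cald(qX,qY))$. The functor $\Perf(\calb)/\calw\to D(\calb)/\Loc(\calw)$ is
fully faithful by~\cite[Theorem~2.1]{Ne92}. So $\Perf(\calb)/\calw\to\Perf(\cald)$ is fully
faithful on generators, and its image contains generators.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bass-Heller-Swan decomposition and Nil-categories}\label{sec:BHS}

Let $\Phi$ be an automorphism of an additive category $\cala$. The category
$\cala_\Phi[t,t^{-1}]=\cala\rtimes\IZ$ has the objects of $\cala$, and its morphisms $A\to B$ are
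finite sums $\sum_if_it^i$ with $f_i\colon\Phi^iA\to B$. The conditions $i\ge 0$ and $i\le 0$
define the subcategories $\cala_\Phi[t]$ and $\cala_\Phi[t^{-1}]\cong\cala_{\Phi^{-1}}[t]$. Put
\[
\NK_n(\cala,\Phi)=\ker\bigl(K_n(\cala_\Phi[t])\to K_n(\cala)\bigr).
\]
The objects of $\Nil(\cala,\Phi)$ are the pairs $(A,f\colon\Phi A\to A)$ for which
\[
f^{(N)}=f\circ\Phi f\circ\cdots\circ\Phi^{N-1}f\colon\Phi^NA\to A
\]
is zero for some $N$. Its morphisms are the morphisms of $\cala$ compatible with $f$. Its exact
sequences are those which are split exact in $\cala$.

We need two results of L\"uck and Steimle~\cite{LS}, which are also stated
in~\cite[Section~4]{BL}. First, the assembly map and the inclusions induce for all $n\in\IZ$ an
isomorphism
\begin{equation}\label{BHS}
H_n^{\IZ}(E\IZ;\bfK_\cala)\oplus\NK_n(\cala,\Phi)\oplus\NK_n(\cala,\Phi^{-1})
\xrightarrow{\cong}K_n(\cala_\Phi[t,t^{-1}]).
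\end{equation}
Second, if $\cala$ is idempotent complete and $n\ge 0$, then $\NK_{n+1}(\cala,\Phi)$ is
isomorphic to the cokernel of the map $K_n(\cala)\to K_n(\Nil(\cala,\Phi))$ induced by
$A\mapsto(A,0)$. We add one more degree.

\begin{lemma}\label{lem:NK0}
If $\cala$ is idempotent complete, then $\NK_0(\cala,\Phi)$ embeds into
$K_{-1}(\Nil(\cala,\Phi))$.
\end{lemma}

\begin{proof}
Put $\calb=\cala_\Phi[t^{-1}]$, $\caln=\Nil(\cala,\Phi)$ and
$s=\id_A\cdot t^{-1}\colon\Phi A\to A$. A contravariant $\calb$-module is an $\cala$-module $M$
with natural maps $M(s)\colon M(X)\to M(\Phi X)$. For $M=\cala(-,A)$ these maps have the form
$g\mapsto f\circ\Phi g$ for a unique $f\colon\Phi A\to A$. Thus $\caln$ is equivalent to the
category of those $\calb$-modules which are finitely generated projective over $\cala$ and on
which $s$ acts nilpotently. This subcategory is closed under extensions. The module $M$
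belonging to $(A,f)$ has the resolution
\[
0\to\calb(-,\Phi A)\xrightarrow{s-f}\calb(-,A)\to M\to 0.
\]

We claim that $D^b(\caln)\to\Perf(\calb)$ is fully faithful. The groups $\Ext^i$ in $\caln$ and
in $\calb$-modules agree for $i\le 1$, and the latter vanish for $i\ge 2$. Hence
$\Ext^1_\caln(M,-)$ sends admissible epimorphisms to surjections. So every Yoneda product of
two classes in $\Ext^1_\caln$ is zero. This gives $\Ext^i_\caln=0$ for $i\ge 2$ and proves the
claim.

Let $\calw$ be the thick subcategory generated by the image. As $f$ is nilpotent, $s-f$ is
invertible in $\cala_\Phi[t,t^{-1}]$. Hence induction to $\cala_\Phi[t,t^{-1}]$ annihilates
$\calw$. The $\calb$-module $\cala_\Phi[t,t^{-1}](-,A)$ is the colimit of
\[
\calb(-,A)\xrightarrow{s}\calb(-,\Phi^{-1}A)\xrightarrow{s}\calb(-,\Phi^{-2}A)\xrightarrow{s}\cdots,
\]
and the cones of these maps lie in $\calw$. Lemma~\ref{lem:localization} yields an exact
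sequence
\[
K_0(\calb)\to K_0(\cala_\Phi[t,t^{-1}])\to K_{-1}(\caln).
\]
The group $K_0(\calb)=K_0(\cala)\oplus\NK_0(\cala,\Phi^{-1})$ maps into the sum of the first and
the third summand of~\eqref{BHS}. So the second summand injects into $K_{-1}(\caln)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing of Nil-terms of bounded height}\label{sec:height}

\subsection{Regular coherence and flatness}

For an additive category $\calb$ let $\fp\calb$ be the category of finitely presented
contravariant $\calb$-modules. One calls $\calb$ \emph{regular coherent}, if each of them has a
finite resolution by finitely generated projective modules. Then $\fp\calb$ is abelian. If
$\calb$ is also idempotent complete, we identify it with the category of projective objects
of $\fp\calb$.

A sequence in $\calb$ is \emph{exact}, if the sequence of represented modules is exact. An
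additive functor $u\colon\calb\to\calb'$ is \emph{flat}, if it preserves exact sequences
$B_0\to B_1\to B_2$. Any additive functor $u$ induces a right exact functor
$\fp\calb\to\fp\calb'$, which we denote by $u$ again. If both categories are regular coherent
and $u$ is flat, the induced functor is exact, since it preserves resolutions by
representable modules.

\subsection{Pairs of bounded height}

Fix idempotent complete regular coherent categories $\calb$ and $\calb'$ and additive
functors $u,v\colon\calb\to\calb'$ such that $u$ is flat. We do not assume that $v$ is flat.

\begin{definition}\label{def:height}
A \emph{pair} $(M,f)$ consists of $M\in\fp\calb$ and a morphism $f\colon vM\to uM$. A morphism
$(M,f)\to(M',f')$ is a morphism $g\colon M\to M'$ with $ug\circ f=f'\circ vg$. For $N\ge 1$, a
pair has \emph{height $\le N$}, if there is a filtration
\[
M=M^0\supseteq M^1\supseteq\cdots\supseteq M^N=0
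\]
in $\fp\calb$ such that $vM^i\to vM\xrightarrow{f}uM$ factors through $uM^{i+1}$ for all $i<N$.

Let $\calm_N(u,v)$ be the full subcategory of pairs of height $\le N$. Let $\calp_N(u,v)$ be its
full subcategory of pairs with $M\in\calb$. A sequence in $\calp_N(u,v)$ is declared to be
exact, if it is split exact in $\calb$.
\end{definition}

The point of the next lemma is that resolving a pair does not increase its height, however
large the projective dimension is.

\begin{lemma}\label{lem:height}
The functor $B\mapsto(B,0)$ induces isomorphisms $K_n(\calb)\to K_n(\calp_N(u,v))$ for
$n\ge -1$. For $n=-1$ both groups are zero.
\end{lemma}

\begin{proof}
We omit $u$ and $v$ from the notation. Since $u$ is exact and $v$ is right exact, the pairs
form an abelian category, in which kernels and cokernels are computed in $\fp\calb$. Given a
filtration as in Definition~\ref{def:height}, the intersections $M'\cap M^i$ form such a
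filtration of a subpair $M'$, because $u$ preserves intersections. The images of the $M^i$
form such a filtration of a quotient pair, because $v$ preserves epimorphisms. Hence $\calm_N$
is closed under subobjects, quotients and finite sums. In particular it is abelian.

The pairs with $f=0$ form a copy of $\fp\calb$ in $\calm_N$ with the same closure properties.
The $M^i$ are subpairs of $(M,f)$, and the quotients $M^i/M^{i+1}$ belong to this copy. By
d\'evissage~\cite[\S5, Theorem~4]{Qu} the map $K_n(\fp\calb)\to K_n(\calm_N)$ is bijective for
$n\ge 0$. For $n=-1$ both groups are zero by~(K2).

Next we show that every $(M,f)$ in $\calm_N$ is a quotient of an object of $\calp_N$. Choose
epimorphisms $B^i\to M^i$ with $B^i\in\calb$ for $0\le i<N$. Put
$P^i=\bigoplus_{i\le j<N}B^j$ and $P=P^0$. The resulting map $p\colon P\to M$ sends $P^i$ onto
$M^i$. Since $vB^i$ is projective, the map $vB^i\to uM^{i+1}$ induced by $f$ lifts to
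$uP^{i+1}$. These lifts define $g\colon vP\to uP$. The filtration by the $P^i$ shows that $(P,g)$
has height $\le N$, and $p\colon(P,g)\to(M,f)$ is an epimorphism.

The kernel of $p$ lies in $\calm_N$, so we can iterate. As $M$ has finite projective dimension,
we obtain a finite resolution by objects of $\calp_N$. Moreover, $\calp_N$ is closed in $\calm_N$
under extensions, direct summands and kernels of epimorphisms. Hence
$D^b(\calp_N)\to D^b(\calm_N)$ is an equivalence, see~\cite[Section~12]{Ke96}. For the same
reason $D^b(\calb)\to D^b(\fp\calb)$ is an equivalence. Now apply~(K1).
\end{proof}

\begin{remark}\label{rem:single}
Let $\cala$ be idempotent complete and regular coherent. Filtering by the images of the
$f^{(i)}$ shows $\Nil(\cala,\Phi)=\bigcup_N\calp_N(\id,\Phi)$. So Lemma~\ref{lem:height} and
Section~\ref{sec:BHS} give $K_{-1}(\cala)=0$ and $\NK_n(\cala,\Phi)=0$ for $n\ge 0$. In this
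special case the argument is the classical combination of resolution and d\'evissage,
compare~\cite{Wa} and~\cite[Section~7]{BL}, together with~(K2).
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nested sequences and the assembly map}\label{sec:nested}

\subsection{Limit categories}

We recall the definitions of~\cite[Section~13]{BL}. A \emph{nested sequence} $\cala_*$ consists
of additive subcategories $\cala_0\supseteq\cala_1\supseteq\cdots$, which need not be full. A
\emph{pro-automorphism} is an automorphism $\Phi$ of $\cala_0$ such that for every $j$ we have
$\Phi^{\pm1}(\cala_m)\subseteq\cala_j$ for almost all $m$. Objects and morphisms of the
\emph{limit category} $\call(\cala_*)$ are sequences of objects and morphisms of $\cala_0$ such
that for every $j$ almost all terms lie in $\cala_j$. Two morphisms are identified, if almost
all of their terms agree.

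Hence there is an equivalence
\[
\call(\cala_*)\simeq\colim_{I,\,m_0}\ \prod_{m\ge m_0}\cala_{I(m)}.
\]
Here $m_0\in\IN$, and $I$ runs through the functions $\IN\to\IN$ tending to infinity, directed
by passing to pointwise smaller functions. If $\cale_*$ is a nested sequence of exact
categories with exact inclusions, the same formula makes $\call(\cale_*)$ an exact category.
From (K1) and (K3) we get natural isomorphisms
\begin{equation}\label{K_of_L}
K_n(\call(\cale_*))\cong
\colim_I\Bigl(\prod_{m}K_n(\cale_{I(m)})\Bigm/\bigoplus_mK_n(\cale_{I(m)})\Bigr).
\end{equation}

\subsection{Nil-terms of limit categories}

\begin{theorem}\label{the:Nil_of_L}
Let $\Phi$ be a pro-automorphism of a nested sequence $\cala_*$ satisfying \textup{(R$_0$)} and
\textup{(F$_0$)}. Then $\NK_n(\call(\cala_*),\Phi)=0$ for $n\ge 0$.
\end{theorem}

\begin{proof}
Replacing each $\cala_m$ by its idempotent completion preserves the assumptions
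by~\cite[Lemmas~6.4 and~11.1]{BL}. It replaces $\call(\cala_*)$ by its idempotent completion and
so does not change the Nil-terms. We may therefore assume that all these categories are
idempotent complete.

Put $\nu(j)=\max\{i\le j\mid\Phi(\cala_j)\subseteq\cala_i\}$. This function is non-decreasing and
tends to infinity. Let $u,v\colon\cala_j\to\cala_{\nu(j)}$ be the inclusion and the restriction
of $\Phi$. Then $u$ is flat. Define $\calp_{N,j}=\calp_N(u,v)$. Its objects are certain pairs
$(A,f)$ with $A$ in $\cala_j$ and $f\colon\Phi A\to A$ in $\cala_{\nu(j)}$. Inducing filtrations
along the flat inclusion $\cala_{j+1}\to\cala_j$ shows $\calp_{N,j+1}\subseteq\calp_{N,j}$. So
$\calp_{N,*}$ is a nested sequence of exact categories. Height and nilpotence are related as
follows, where $f^{(0)}=\id_A$.
\begin{enumerate}[(a)]
\item If $(A,f)$ lies in $\calp_{N,j}$, then $f^{(N)}=0$;
\item If $f^{(N)}=0$ and $f^{(0)},\ldots,f^{(N)}$ lie in $\cala_j$, then $(A,f)$ lies in
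  $\calp_{N,j}$.
\end{enumerate}
For (a), choose morphisms $g_i\colon B_i\to A$ in $\cala_j$ with image $M^i$, where $g_0=\id_A$ and
$g_N=0$. Then $f\circ\Phi g_i$ factors through $g_{i+1}$. Since $f^{(i+1)}=f\circ\Phi f^{(i)}$,
induction shows that $f^{(i)}$ factors through $g_i$ in $\cala_0$. For (b), let $M^i$ be the
image of $f^{(i)}$ in $\fp\cala_j$. Then $\Phi^{i+1}A\to vM^i$ is an epimorphism. Its composite
with $vM^i\to vA\to uA$ is $f^{(i+1)}$, whose image in $\fp\cala_{\nu(j)}$ is $uM^{i+1}$.

By (a) we get a fully faithful exact functor
\begin{equation}\label{Nil_as_colim}
\colim_N\call(\calp_{N,*})\to\Nil(\call(\cala_*),\Phi).
\end{equation}
An object of the target is represented by a sequence $(A_m,f_m)$ for which there is a single
$N$ with $f_m^{(N)}=0$ for almost all $m$. We may replace the exceptional $f_m$ by zero. The
finitely many sequences $(f_m^{(i)})_m$, $0\le i\le N$, are morphisms of $\call(\cala_*)$. Hence
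there is one function $I$ tending to infinity such that all $f^{(i)}_m$ with $i\le N$ lie in
$\cala_{I(m)}$. By (b) the functor~\eqref{Nil_as_colim} is essentially surjective. It also
reflects exactness, since a splitting in $\call(\cala_*)$ consists of finitely many morphisms
satisfying finitely many equations. So it is an equivalence of exact categories.

Lemma~\ref{lem:height} and~\eqref{K_of_L} now show that
$K_n(\call(\cala_*))\to K_n(\Nil(\call(\cala_*),\Phi))$ is bijective for $n\ge 0$ and that the
target is zero for $n=-1$. The theorem follows from the results of Section~\ref{sec:BHS}.
\end{proof}

\subsection{Proof of Theorem~\ref{the:A} for $r=1$}

We use the dimension shift given by the last lemma of~\cite[Subsection~14.12]{BL}. It holds
for every nested sequence with a pro-automorphism and says the following. If the assembly map
for $\call(\cala_*[\IZ])$ is bijective in degree $n$, then the assembly map for $\call(\cala_*)$
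is bijective in degree $n-1$.

The nested sequence $\cala_*[\IZ^d]$ satisfies (R$_0$) and (F$_0$). We apply
Theorem~\ref{the:Nil_of_L} to it for both $\Phi$ and $\Phi^{-1}$. By~\eqref{BHS} the assembly map
for $\call(\cala_*[\IZ^d])$ is bijective for $n\ge 0$. Shifting $d$ times shows that the one for
$\call(\cala_*)$ is bijective for $n\ge -d$. \qed

\subsection{Proof of Theorem~\ref{the:A} for arbitrary $r$}

Put $G=\IZ^r$. For a $G$-CW-complex $X$ let $\overline H_n(X)$ be the relative group of the
projection $EG\times X\to X$ in the theory $H^G_*(-;\bfK_{\call(\cala_*)})$. This defines a
$G$-homology theory which vanishes on free $G$-CW-complexes. It suffices to show
$\overline H_n(\pt)=0$ for $n\ge r-1-d$.

For an infinite cyclic subgroup $C$ the assembly map is injective by~\eqref{BHS}, and
$\overline H_n(G/C)$ is its cokernel. The case $r=1$ gives $\overline H_n(G/C)=0$ for $n\ge -d$.

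Let $X$ be a classifying space of $G$ for the family of cyclic subgroups. The Farrell-Jones
Conjecture with coefficients in additive categories holds for $G$, see~\cite{BFL}. Hence
$\overline H_n(X)\cong\overline H_n(\pt)$. For a maximal cyclic subgroup $C$ let $X_C$ be the
subcomplex of points whose isotropy group is a non-trivial subgroup of $C$. Then $X$ is
obtained from the disjoint union of the $X_C$ by attaching free cells. For
$1\neq C'\subseteq C$ the set $(X_C)^{C'}=X^{C'}$ is contractible, and $X_C$ is the directed
union of these sets. So $X_C$ is a classifying space for the family of subgroups of $C$. It is
therefore $G$-homotopy equivalent to $E(G/C)=\mathbb{R}^{r-1}$, and we get
\[
\overline H_n(\pt)\cong\bigoplus_C\overline H_n(E(G/C)).
\]
The equivariant cells of $E(G/C)$ are of the form $G/C\times D^p$ with $p\le r-1$. Induction over
the skeleta shows that the right-hand side is zero for $n\ge r-1-d$. \qed

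%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splitting a bounded $t$-structure}\label{sec:splitting}

From now on $k$ is a field and dg categories are $k$-linear. Let $\NK_n(\calc)$ be the kernel of
$K_n(\calc\otimes_kk[t])\to K_n(\calc)$. Tensoring with $k[t]$ preserves exact sequences after
passing to pretriangulated hulls, see~\cite[Proposition~1.6.3]{Dr}. So $\NK_*$ is Morita
invariant, has long exact sequences and commutes with filtered colimits. We call a dg functor
a \emph{$K$-equivalence}, if it induces isomorphisms on $K_n$ and $\NK_n$ for all $n\in\IZ$.

A \emph{$t$-category} is a small pretriangulated dg category with a bounded $t$-structure on
its homotopy category. Thus $\Hom(\calc_{\ge0},\calc_{\le-1})=0$, where $\Hom$ is taken in the
homotopy category. We write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$.

\begin{lemma}[Burklund-Levy]\label{lem:coconnective}
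Let $\Lambda$ be a dg algebra with $H_0(\Lambda)=k$ and $H_i(\Lambda)=0$ for $i>0$. Then
$k\to\Lambda$ is a $K$-equivalence.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a coconnective ring spectrum such that $\pi_0\Gamma$ is regular Noetherian and
$\tau_{\le-1}\Gamma$ has Tor-amplitude in degrees $\le-1$ over $\pi_0\Gamma$. Then
$\bfK(\pi_0\Gamma)\to\bfK(\Gamma)$ is a weak equivalence of non-connective spectra
by~\cite[Theorem~1.1 and Subsection~3.3]{BuL}. This applies to $\Gamma=\Lambda\otimes_kT$ for
$T=k$ and $T=k[t]$, since $\tau_{\le-1}\Gamma$ is a sum of negative shifts of $T$.
\end{proof}

\subsection{Killing one morphism}

\begin{lemma}\label{lem:kill}
Let $\calc$ be a $t$-category. Let $\xi\colon U\to V$ be a morphism with $U\in\calc_{\le-1}$ and
$V\in\calc_{\ge0}$. Then there are a $t$-category $\calc'$ and a $t$-exact $K$-equivalence
$\calc\to\calc'$ which sends $\xi$ to zero in the homotopy category.
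\end{lemma}

\begin{proof}
We factor $\xi$ freely through a new object $S$, extend the $t$-structure so that $S$ is a
simple object of the heart, and then divide by $S$.

\smallskip\noindent
\emph{Step 1: The object $S$.}
Choose a triangle $U\xrightarrow{\xi}V\to B\xrightarrow{b}U[1]$. Let $\calc^+$ be the dg
category obtained from $\calc$ by adding one object $E$ with morphism complexes
\[
\calc^+(E,X)=\calc(B,X),\qquad\calc^+(X,E)=0,\qquad\calc^+(E,E)=k
\]
for $X\in\calc$, and with composition induced from $\calc$. Let $\calg$ be its pretriangulated
hull. It contains $\calc$ as a full subcategory. Let $e\colon E\to B$ correspond to $\id_B$.
Define $S$ by a triangle
\[
U\xrightarrow{\iota}S\to E\xrightarrow{b\circ e}U[1].
\]
Complete $\id_U$ and $e$ to a morphism of triangles $(\id_U,\sigma,e)$. Then $\sigma\colon S\to V$
satisfies $\sigma\circ\iota=\xi$. For $X\in\calc$ we have
\begin{equation}\label{Hom_S}
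\begin{gathered}
\Hom^*(S,X)\cong\Hom^*(V,X),\qquad\Hom^*(X,S)\cong\Hom^*(X,U),\\
\Hom^*(S,E)\cong\Hom^*(E,E)=k.
\end{gathered}
\end{equation}
The first isomorphism follows from the five lemma, since $e$ induces an isomorphism on
$\Hom^*(-,X)$. The other two follow from $\Hom^*(\calc,E)=0$.

For $i\le 0$ we get $\Hom(S,U[i])\cong\Hom(V,U[i])=0$. So $\Hom(S,S[i])$ injects into
$\Hom(S,E[i])$, and $\id_S$ is sent to a generator. Hence
\begin{equation}\label{End_S}
\Hom(S,S)=k,\qquad\Hom(S,S[i])=0\ \text{ for } i<0.
\end{equation}

\smallskip\noindent
\emph{Step 2: A $t$-structure on $\calg$.}
Let $\calg_{\ge0}$ be the closure under extensions of $\calc_{\ge0}$ and the objects $S[i]$,
$i\ge 0$. Let $\calg_{\le-1}$ be its right orthogonal. To see that this is a $t$-structure, we
must find for every $Y\in\calg$ a morphism to an object of $\calg_{\le-1}$ whose fiber lies in
$\calg_{\ge0}$.

Since $\Hom^*(\calc,E)=0$ and $\Hom^*(E,E)=k$, the category $\calg$ has a semiorthogonal
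decomposition into $\calc$ and the finite sums of shifts of $E$. So there is a triangle
$X\to Y\to W$ with $X\in\calc$ and $W$ such a sum. We argue by induction over the finite number
\[
\ell(Y)=\dim_k\Hom^*(Y,E).
\]
Let $Y_1$ be the cone of $\tau_{\ge0}X\to Y$. Then $\ell(Y_1)=\ell(Y)$, and there is a triangle
\[
\tau_{\le-1}X\to Y_1\to W.
\]
It shows $\Hom(\calc_{\ge0},Y_1)=0$. If also $\Hom(S[i],Y_1)=0$ for all $i\ge0$, then $Y\to Y_1$ is
the desired morphism.

Otherwise choose a non-zero $\varphi\colon S[i]\to Y_1$ with $i\ge 0$, and let $Y_2$ be its cone.
By~\eqref{Hom_S} we have
\[
\Hom(S[i],\tau_{\le-1}X)\cong\Hom(V[i],\tau_{\le-1}X)=0.
\]
Hence the composite $S[i]\to Y_1\to W$ is non-zero, and so is one of its components. Therefore
$\varphi^*\colon\Hom^*(Y_1,E)\to\Hom^*(S[i],E)\cong k$ is surjective, and
$\ell(Y_2)=\ell(Y)-1$. By induction there is a morphism $Y_2\to Y_3$ with
$Y_3\in\calg_{\le-1}$ and fiber in $\calg_{\ge0}$. The fiber of $Y\to Y_3$ is an iterated
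extension of $\tau_{\ge0}X$, $S[i]$ and this fiber. So it lies in $\calg_{\ge0}$.

By~\eqref{Hom_S} we have $\calc_{\le-1}\subseteq\calg_{\le-1}$. Thus $\calc\to\calg$ is $t$-exact.
By~\eqref{Hom_S} and~\eqref{End_S} the object $S$ lies in the heart. As $\calc$ and $S$ generate
$\calg$ as a triangulated category, the $t$-structure is bounded.

\smallskip\noindent
\emph{Step 3: $S$ is simple.}
Let $\varphi\colon S\to Y$ be a non-zero morphism in the heart, and let $F$ be its fiber. For
$Z\in\calg_{\ge0}$ we have $\Hom(Z,Y[-1])=0$. So $\Hom(Z,F)$ is the kernel of
$\Hom(Z,S)\to\Hom(Z,Y)$. If $Z\in\calc_{\ge0}$, then $\Hom(Z,S)\cong\Hom(Z,U)=0$. If $Z=S[i]$ with
$i\ge0$, the kernel is zero by~\eqref{End_S}. Hence $F\in\calg_{\le-1}$, which means that
$\varphi$ is a monomorphism in the heart. Applying this to the quotients of $S$ shows that $S$
is simple.

\smallskip\noindent
\emph{Step 4: The quotient.}
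By Step~3 the finite iterated extensions of $S$ form a Serre subcategory of the heart. Let
$\caln\subseteq\calg$ consist of the objects all of whose homology objects lie in it. This is
the thick subcategory generated by $S$. Let $\calc'=\calg/\caln$ be the dg quotient~\cite{Dr}.
Since $\xi$ factors through $S$, it becomes zero in $\calc'$.

We claim that the essential images of $\calg_{\ge0}$ and $\calg_{\le-1}$ form a $t$-structure on
$\calc'$. Only orthogonality needs a proof. A morphism in $\calc'$ from $Y\in\calg_{\ge0}$ to
$Z\in\calg_{\le-1}$ is represented by a diagram $Y\leftarrow Y'\to Z$ in which the left arrow has
its cone $N$ in $\caln$. For $i\le-1$ the homology object $H_i(Y')$ is a quotient of
$H_{i+1}(N)$. Hence $\tau_{\le-1}Y'\in\caln$. The arrow $Y'\to Z$ factors through this object and
so is zero in $\calc'$. This proves the claim. The $t$-structure is bounded, and
$\calc\to\calc'$ is $t$-exact.

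\smallskip\noindent
\emph{Step 5: $K$-theory.}
The category $\caln$ is Morita equivalent to the dg algebra $\calg(S,S)$. By~\eqref{End_S} and
Lemma~\ref{lem:coconnective}, the functor $k\to\caln$ picking out $S$ is a $K$-equivalence. Its
composite with $\caln\to\calg/\calc$ is a Morita equivalence, because $S\cong E$ generates
$\calg/\calc$ and has graded endomorphism ring $k$ there. So $\caln\to\calg/\calc$ is a
$K$-equivalence.

The long exact sequence of $\calc\to\calg\to\calg/\calc$ now shows that
$K_n(\calc)\oplus K_n(\caln)\to K_n(\calg)$ is bijective for all $n$. The long exact sequence of
$\caln\to\calg\to\calc'$ then shows that $K_n(\calc)\to K_n(\calc')$ is bijective. The same
argument applies to $\NK_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:C}}

A filtered colimit of $t$-categories along $t$-exact dg functors is a $t$-category, and the
structure functors are $t$-exact. Indeed, every object and every morphism of its homotopy
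category comes from some stage.

Well-order the set of all morphisms from objects of $\calc_{\le-1}$ to objects of
$\calc_{\ge0}$. Apply Lemma~\ref{lem:kill} to their images one after the other, and take
colimits at limit ordinals. This is possible because all functors involved are $t$-exact. We
obtain a $t$-exact $K$-equivalence $\calc\to\calc^1$ which annihilates all these morphisms.
Repeat the construction to get $\calc\to\calc^1\to\calc^2\to\cdots$, and let $\calc^\infty$ be the
colimit. Then $\calc\to\calc^\infty$ is a $K$-equivalence and
\[
\Hom(\calc^\infty_{\le-1},\calc^\infty_{\ge0})=0.
\]

Let $\calv$ be the heart of $\calc^\infty$. For $X,Y\in\calv$ we have $\Hom(X,Y[i])=0$ for all
$i\neq0$. So the full dg subcategory on the objects of $\calv$ is quasi-equivalent to the
ordinary $k$-linear category $\calv$. It generates $\calc^\infty$, since the $t$-structure is
bounded. Hence $\calc$ has the same $K$-groups and $\NK$-groups as the additive category
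$\calv$. All short exact sequences in the abelian category $\calv$ split. So for every morphism
$f$ there is $g$ with $fgf=f$.

For a finite set $F$ of objects of $\calv$, the algebra $R_F=\End(\bigoplus_{X\in F}X)$ is
therefore von Neumann regular. Let $R$ be obtained from the non-unital $k$-algebra
$\bigcup_FR_F=\bigoplus_{X,Y}\Hom(X,Y)$ by adjoining a unit. Then $R$ is the directed union of
the algebras $k\oplus R_F\cong k\times R_F$. Hence it is von Neumann regular. The unit of $R$ and
the functor $X\mapsto\id_X\cdot R$ induce a map $K_n(k)\oplus K_n(\calv)\to K_n(R)$. It is the
colimit of the isomorphisms $K_n(k)\oplus K_n(R_F)\to K_n(k\times R_F)$. The same holds for
$\NK_n$, and $\NK_n(k)=0$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Negative $K$-groups of von Neumann regular rings}\label{sec:negative}

It remains to produce $t$-categories with prescribed lower $K$-theory. We do this in two steps,
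each of which lowers degrees by one. Call a pretriangulated dg category \emph{locally finite},
if every endomorphism algebra in its homotopy category is a filtered colimit of
finite-dimensional $k$-algebras.

\subsection{Passage to a locally finite category}

The construction in the next proof is taken from~\cite[Proposition~3.13]{Ef25}.

\begin{lemma}\label{lem:Omega}
Let $\cald$ be a small dg category. Let $\langle\cald\rangle\subseteq K_0(\cald)$ be the subgroup
generated by the classes of the objects of $\cald$. Then there is an idempotent complete,
locally finite, pretriangulated dg category $\Omega\cald$ with
\begin{align*}
K_{-1}(\Omega\cald)&\cong K_0(\cald)/\langle\cald\rangle;\\
K_{n-1}(\Omega\cald)&\cong K_n(\cald)&&\text{for } n\le-1;\\
\NK_{n-1}(\Omega\cald)&\cong\NK_n(\cald)&&\text{for } n\in\IZ.
\end{align*}
\end{lemma}

\begin{proof}
Let $\calb$ be the dg category with objects $(X,i)$ for $X\in\cald$ and $i\in\IN$, and with
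\[
\calb((X,i),(Y,j))=
\begin{cases}
\cald(X,Y)&\text{if } i<j;\\
k\cdot\id&\text{if } (X,i)=(Y,j);\\
0&\text{otherwise.}
\end{cases}
\]
Let $q\colon\calb\to\cald$ forget the index. Define $\Omega\cald\subseteq\Perf(\calb)$ to be the
thick subcategory generated by the cones of the morphisms $(Y,j)\to(Y,j+1)$ given by $\id_Y$.
It is annihilated by $q_*$. The colimit over $j$ of the modules $\calb(-,(Y,j))$ is
$\cald(q(-),qY)$. So by Lemma~\ref{lem:localization} the sequence
$\Omega\cald\to\Perf(\calb)\to\Perf(\cald)$ is exact.

Every finite set of objects of $\calb$, ordered by the index, is an exceptional collection.
Hence (K1) gives $K_n(\calb)\cong\bigoplus_{(X,i)}K_n(k)$ and $\NK_n(\calb)=0$. In particular
$K_n(\calb)=0$ for $n\le-1$, and the image of $K_0(\calb)$ in $K_0(\cald)$ is
$\langle\cald\rangle$. The long exact sequences yield the three isomorphisms.

Finitely many homogeneous morphisms of $\calb$ and their differentials generate a dg
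subcategory with finitely many objects. Its total dimension is finite, because morphisms other
than scalars raise the index. So $\calb$ is a directed union of finite-dimensional dg
categories $\calb_\alpha$. The homotopy category of $\Perf(\calb)$ is the filtered colimit of those
of the $\Perf(\calb_\alpha)$, and these have finite-dimensional morphism spaces. Hence
$\Perf(\calb)$ and its full subcategory $\Omega\cald$ are locally finite.
\end{proof}

\subsection{Passage to a $t$-category}

The next construction is the category of acyclic objects of~\cite{Ne21}
and~\cite[Section~5]{RSW}.

\begin{lemma}\label{lem:Ac}
For every small, locally finite, pretriangulated dg category $\calw$ there is a $t$-category
$\calc$ with
\[
K_{n-1}(\calc)\cong K_n(\calw)\ \text{ for } n\le-1,\qquad
\NK_{n-1}(\calc)\cong\NK_n(\calw)\ \text{ for } n\le0.
\]
\end{lemma}

\begin{proof}
Let $\calh$ have the objects of $\calw$ and the morphism complexes $\tau_{\ge0}\calw(X,Y)$. Let
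$q\colon\calh\to\calw$ be the inclusion. The category $D(\calh)$ has its standard $t$-structure,
whose heart consists of the modules over the homotopy category $H_0\calw$. As $H_0\calw$ is
triangulated, it has weak kernels. So the finitely presented modules are closed under kernels,
cokernels and extensions. Let $\calc\subseteq D(\calh)$ consist of the dg modules whose homology
is bounded and finitely presented. It is thick and inherits a bounded $t$-structure.

Put $L_Y=q^*\calw(-,Y)$ and $h_Y=\calh(-,Y)=\tau_{\ge0}L_Y$. We show that every finitely presented
$H_0\calw$-module $M$ is perfect over $\calh$ and satisfies $q_*M=0$. Write $M$ as the cokernel
of $H_0h_Y\to H_0h_Z$ for a morphism $Y\to Z$. Let $F$ be the fiber of $h_Y\to h_Z$. Then
$\tau_{\le-1}F\cong M[-1]$, and $q_*F$ is represented by a fiber $X$ of $Y\to Z$ in $\calw$. By the
five lemma the unit $F\to q^*q_*F\cong L_X$ is an isomorphism on $H_i$ for $i\ge0$. So we get a
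triangle
\[
h_X\to F\to M[-1]
\]
for which the composite $h_X\to F\to L_X$ is the unit of $h_X$. The triangle shows that $M$ is
perfect. By adjunction $q_*h_X\to q_*F$ is an isomorphism, and so $q_*M=0$.

Thus $\calc\subseteq\Perf(\calh)$ and $q_*\calc=0$. The cone of $h_Y\to L_Y$ is the colimit of the
modules $\tau_{\ge-j}\tau_{\le-1}L_Y$. These lie in $\calc$, because $H_iL_Y$ is represented by
$Y[-i]$. By Lemma~\ref{lem:localization} the sequence $\calc\to\Perf(\calh)\to\Perf(\calw)$ is
exact. It remains to prove
\begin{equation}\label{K_of_H}
K_n(\calh)=0\ \text{ for } n\le-1,\qquad\NK_n(\calh)=0\ \text{ for } n\le0.
\end{equation}

Each full subcategory of $\calh$ with finitely many objects is Morita equivalent to a
connective dg algebra $\calh(X,X)$. In degrees $\le0$ the $K$-groups of a connective ring
spectrum agree with those of its $\pi_0$, see~\cite[Lemma~2.4]{LT}. By local finiteness and
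(K1) it therefore suffices to prove~\eqref{K_of_H} for a finite-dimensional algebra in place of
$\calh$. In degrees $\le0$ the $K$-groups of a ring do not change when we divide by a nilpotent
ideal, see~\cite[Chapter~XII]{Ba}. So we may assume that the algebra is semisimple. Then it is
regular Noetherian, and~\eqref{K_of_H} holds.
\end{proof}

\subsection{Proof of Theorem~\ref{the:B}}

Since $K_n(k)=0$ for $n<0$, Theorem~\ref{the:C} reduces (i) and (ii) to the construction of
$t$-categories with the required groups.

\smallskip\noindent
(i) Let $\Sigma A=A\otimes_k\Sigma k$ be Karoubi's suspension, see for instance~\cite{Co}. There
are natural isomorphisms $K_{n+1}(\Sigma A)\cong K_n(A)$ and $(\Sigma A)[t]\cong\Sigma(A[t])$.
Moreover, $\Sigma A$ is a quotient of the cone ring of $A$, whose $K$-theory is trivial. So the
class of the free module in $K_0(\Sigma A)$ is zero.

Let $\cald$ be the algebra $\Sigma^2A$, viewed as a dg category with one object. Then
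$\langle\cald\rangle=0$. Lemma~\ref{lem:Ac} applied to $\Omega\cald$ gives a $t$-category $\calc$
with
\begin{align*}
K_n(\calc)&\cong K_{n+1}(\Omega\cald)\cong K_{n+2}(\Sigma^2A)\cong K_n(A)&&\text{for } n\le-2;\\
\NK_n(\calc)&\cong\NK_{n+1}(\Omega\cald)\cong\NK_{n+2}(\Sigma^2A)\cong\NK_n(A)&&\text{for } n\le-1.
\end{align*}

\smallskip\noindent
(ii) Fix $j\ge1$. Write $Q_{-j-1}$ as the quotient of a free abelian group $\bigoplus_J\IZ$ by a
subgroup $Q'$. Let $\cald$ be the full subcategory of $\bigoplus_J\Perf(k)$ on the objects whose
class lies in $Q'$. It contains $X\oplus X[1]$ for every $X$, and so is Morita equivalent to
$\bigoplus_J\Perf(k)$. Hence $\cald$ has no negative $K$-groups, and
$K_0(\cald)/\langle\cald\rangle\cong Q_{-j-1}$.

The objects of an idempotent complete pretriangulated category generate its $K_0$. So
Lemma~\ref{lem:Omega} shows inductively that the negative $K$-groups of $\Omega^j\cald$ are
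$Q_{-j-1}$ in degree $-j$ and zero otherwise. Lemma~\ref{lem:Ac} gives a $t$-category whose
$K$-groups in degrees $\le-2$ are $Q_{-j-1}$ in degree $-j-1$ and zero otherwise. The direct sum
of these $t$-categories over all $j\ge1$ is a $t$-category with the required groups.

\smallskip\noindent
(iii) Let $k[\epsilon]$ be the ring of dual numbers. The determinant shows that
$1+\epsilon t$ defines a non-zero element of $\NK_1(k[\epsilon])$. Hence
$\NK_{1-j}(\Omega^jk[\epsilon])\neq0$ for $j\ge1$, and Lemma~\ref{lem:Ac} gives a $t$-category with
$\NK_{-j}\neq0$. Take the direct sum of these for all $j\ge1$ and of the $t$-category from (ii)
for $Q_n=\IZ$. Theorem~\ref{the:C} yields a von Neumann regular ring $R'$ for which all the
groups in question are non-zero.

Choose a non-zero element in each of these countably many groups. By (K1) they all come from
one countable subring of $R'$. Enlarge this subring by adjoining, for each of its elements $x$,
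an element $y\in R'$ with $xyx=x$, and repeat this countably often. The union $R$ is countable
and von Neumann regular, and the chosen elements come from $R$. Every one-sided ideal of $R$ is
the union of an increasing sequence of direct summands of $R$ and hence projective. So $R$ is
hereditary. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the assumptions}\label{sec:sharp}

\subsection{Laurent extensions}

\begin{corollary}[The range for $d=0$ is optimal]\label{cor:sharp}
Let $R$ be as in Theorem~\ref{the:B}~(iii). Let $\cala_*$ be the constant sequence given by the
category $\cala$ of finitely generated free $R$-modules, with the trivial action of $\IZ^r$,
$r\ge1$. Then \textup{(R$_0$)}, \textup{(U$_0$)} and \textup{(F$_0$)} hold, and the assembly
map~\eqref{assembly} fails to be surjective for every $n\le r-2$.
\end{corollary}

\begin{proof}
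The three conditions hold, because finitely presented $R$-modules are projective and the
inclusions are identities. Put $\call=\call(\cala_*)$. By~\eqref{K_of_L} the composite of the
diagonal functor $\cala[t]\to\call[t]$ with the inclusion $\call[t]\to\call(\cala_*[t])$ is
injective on $K$-groups. Hence $\NK_j(R)$ injects into $\NK_j(\call)$. So $\NK_j(\call)\neq0$ for
$j\le-1$.

The assembly map for $\IZ^r=\IZ^{r-1}\times\IZ$ factors through the assembly map for $\IZ$ with
coefficients in $\call[\IZ^{r-1}]$. By~\eqref{BHS} its cokernel in degree $n$ maps onto
$\NK_n(\call[\IZ^{r-1}])$. Applying the untwisted case of~\eqref{BHS} $r-1$ times to $\call[t]$
and to $\call$, we see that this group contains $\NK_{n-r+1}(\call)$ as a direct summand. This
summand is non-zero for $n\le r-2$.
\end{proof}

\begin{corollary}[Finite global dimension]\label{cor:gldim}
There is a countable ring $A$ of global dimension $\le3$ for which $K_1(A)\to K_1(A[t])$ is not
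surjective.
\end{corollary}

\begin{proof}
Take $A=R[\IZ^2]$ for the hereditary ring $R$ of Theorem~\ref{the:B}~(iii). Hilbert's syzygy
theorem bounds the global dimension by $3$. By~\eqref{BHS} the group $\NK_1(A)$ contains
$\NK_{-1}(R)\neq0$ as a direct summand.
\end{proof}

\subsection{Flatness}

\begin{example}[Flatness cannot be omitted from Theorem~\ref{the:A}]\label{exa:flat}
Let $\calb$ be the category of bounded acyclic complexes of finite-dimensional $k$-vector
spaces and chain maps. Let $\calb'\supseteq\calb$ have the same objects and all degree
preserving linear maps as morphisms. Let $\calb_l\subseteq\calb$ be the full subcategory of
complexes concentrated in the degrees $-l,\ldots,l$. It is zero for $l\le0$.

The category $\calb'$ is regular in the sense of~\cite{BL}, since it is full and cofinal in the
category of finite-dimensional graded vector spaces. Each $\calb_l$ is regular, since it is
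equivalent to the category of finitely generated projective modules over a finite-dimensional
algebra whose quiver has no oriented cycles. Put
\[
\cala_0=\bigoplus_{j\in\IN}\calb',\qquad
\cala_m=\bigoplus_{j\in\IN}\calb_{j-m}\ \text{ for } m\ge1.
\]
Then (R$_d$) holds for all $d$ by~\cite[Theorem~10.1 and Lemma~11.3]{BL}. Let $\Phi$ lower the
degrees of complexes by one without changing the differentials. We have
$\Phi^{\pm1}(\cala_{m+1})\subseteq\cala_m$. So $\Phi$ is a pro-automorphism.

Let $P$ be the complex $\id\colon k\to k$ in degrees $1$ and $0$. Let $f\colon\Phi P\to P$ be the
identity in degree $0$. Then $f\circ\Phi f=0$. Taking as $m$-th term a copy of $(P,f)$ in the
summand $j=m+1$, we obtain an object $(\underline P,\underline f)$ of
$\Nil(\call(\cala_*),\Phi)$. The automorphism $\id+\underline f\,t$ of $\underline P$ defines an
element $x\in\NK_1(\call(\cala_*),\Phi)$.

Summing over all $j$ and all degrees turns an object of $\cala_1$ into a finitely generated
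free $k[\epsilon]$-module, on which $\epsilon$ acts by the differential. This construction is
invariant under $\Phi$. Setting $t=1$ therefore gives a functor from $\call(\cala_*)_\Phi[t]$ to
the limit category of the constant sequence of finitely generated free $k[\epsilon]$-modules.
By~\eqref{K_of_L} and the determinant we get a homomorphism
\[
K_1(\call(\cala_*)_\Phi[t])\to\prod_mk[\epsilon]^\times\Bigm/\bigoplus_mk[\epsilon]^\times.
\]
It sends $x$ to the class of the constant sequence $1+\epsilon$. Hence $x\neq0$. By~\eqref{BHS}
the assembly map~\eqref{assembly} is not surjective for $r=1$ and $n=1$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AGH} B.~Antieau, D.~Gepner, and J.~Heller.
$K$-theoretic obstructions to bounded $t$-structures.
\emph{Invent. Math.} 216 (2019).

\bibitem{BFL} A.~Bartels, F.~T. Farrell, and W.~L\"uck.
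The Farrell-Jones Conjecture for cocompact lattices in virtually connected Lie groups.
\emph{J. Amer. Math. Soc.} 27 (2014).

\bibitem{BL} A.~Bartels and W.~L\"uck.
Vanishing of Nil-terms and negative $K$-theory for additive categories.
arXiv:2002.03412. The numbering refers to the version dated August 2022.

\bibitem{Ba} H.~Bass.
\emph{Algebraic $K$-theory.} Benjamin, 1968.

\bibitem{Be} G.~M. Bergman.
Coproducts and some universal ring constructions.
\emph{Trans. Amer. Math. Soc.} 200 (1974).

\bibitem{BuL} R.~Burklund and I.~Levy.
On the $K$-theory of regular coconnective algebras.
\emph{Selecta Math.} 29 (2023). The numbering refers to arXiv:2112.14723.

\bibitem{Co} G.~Corti\~nas.
Algebraic v. topological $K$-theory: a friendly match.
In \emph{Topics in algebraic and topological $K$-theory}, Lecture Notes in Math. 2008,
Springer, 2011.

\bibitem{Dr} V.~Drinfeld.
DG quotients of DG categories.
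\emph{J. Algebra} 272 (2004).

\bibitem{Ef25} A.~I. Efimov.
Rigidity of the category of localizing motives.
arXiv:2510.17010.

\bibitem{Ef26} A.~I. Efimov.
Theorem of the heart for Weibel's homotopy $K$-theory.
arXiv:2603.08653.

\bibitem{KW} D.~Kasprowski and C.~Winges.
Shortening binary complexes and commutativity of $K$-theory with infinite products.
\emph{Trans. Amer. Math. Soc. Ser. B} 7 (2020).

\bibitem{Ke96} B.~Keller.
Derived categories and their uses.
In \emph{Handbook of algebra}, Vol.~1, North-Holland, 1996.

\bibitem{Ke06} B.~Keller.
On differential graded categories.
In \emph{International Congress of Mathematicians}, Vol.~II, Eur. Math. Soc., 2006.

\bibitem{LT} M.~Land and G.~Tamme.
On the $K$-theory of pullbacks.
\emph{Ann. of Math.} 190 (2019).

\bibitem{LS} W.~L\"uck and W.~Steimle.
A twisted Bass-Heller-Swan decomposition for the algebraic $K$-theory of additive categories.
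\emph{Forum Math.} 28 (2016).

\bibitem{Ne92} A.~Neeman.
The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and
the smashing subcategories of Bousfield and Ravenel.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 25 (1992).

\bibitem{Ne21} A.~Neeman.
A counterexample to vanishing conjectures for negative $K$-theory.
\emph{Invent. Math.} 225 (2021).

\bibitem{Qu} D.~Quillen.
Higher algebraic $K$-theory I.
In Lecture Notes in Math. 341, Springer, 1973.

\bibitem{RSW} M.~Ramzi, V.~Sosnilo, and C.~Winges.
Every spectrum is the $K$-theory of a stable $\infty$-category.
arXiv:2401.06510.

\bibitem{Sch} M.~Schlichting.
Negative $K$-theory of derived categories.
\emph{Math. Z.} 253 (2006).

\bibitem{Vo} P.~Vogel.
Regular exact categories and algebraic $K$-theory.
arXiv:2504.08488.

\bibitem{Wa} F.~Waldhausen.
Algebraic $K$-theory of generalized free products.
\emph{Ann. of Math.} 108 (1978).

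\end{thebibliography}

\end{document}
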